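\documentclass[a4paper,12pt,abstract=true]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the quasi-Hadamard differentiability of expectile-based risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\"atschmer and Z\"ahle \cite{KZ} proved that the expectile functional is quasi-Hadamard differentiable, for the $\bL_1$-norm, at each distribution function with finite mean and without an atom at its expectile. We give a self-contained proof that consists of one inequality and one passage to the limit. The first-order prediction of the perturbed expectile is inserted into the perturbed estimating equation, and the residual bounds the error of the prediction. The proof needs neither the continuity of the functional nor any other preliminary information on the perturbed expectile. The same inequality also yields Fr\'echet differentiability with an explicit remainder.
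\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\alpha\in(0,1)$ be fixed, and write $\F_1$ for the set of distribution functions on $\R$ with finite first absolute moment. To each $G\in\F_1$ we attach the function
\begin{equation}\label{eq:defU}
  \cU_\alpha(G)(y):=\int\big(\alpha(z-y)^+-(1-\alpha)(y-z)^+\big)\,dG(z),\qquad y\in\R.
\end{equation}
It has exactly one zero (see Lemma \ref{lem:aux} below). This zero is the {\em $\alpha$-expectile} of $G$, denoted by $\cR_\alpha(G)$. The notion is due to Newey and Powell \cite{NP}. For $\alpha\ge1/2$ it defines a coherent risk measure, as shown by Bellini et al.\ \cite{BKMR}.

The subject of this note is the main result of Kr\"atschmer and Z\"ahle \cite[Theorem 2.3]{KZ}. It states that $\cR_\alpha:\F_1\to\R$ is quasi-Hadamard differentiable at $F$ whenever $F$ is continuous at $\cR_\alpha(F)$, and it identifies the derivative. Their results on asymptotic normality and on the bootstrap are derived from it. An earlier theorem of Kr\"atschmer, Schied and Z\"ahle \cite[Theorem 2.4]{KSZ} treats general law-invariant coherent risk measures, but for a weighted sup-norm and piecewise smooth $F$.

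The proof in \cite[Section 5]{KZ} first confines the perturbed expectiles to a compact interval, using the Wasserstein continuity of $\cR_\alpha$ from \cite{BKMR}. It then differentiates the map that sends a monotone function on this interval to its zero, along the lines of \cite[Lemma 3.9.20]{VW}. This requires convergence of the zeros, boundedness of the difference quotients, and separate upper and lower estimates.

Later work takes advantage of the explicit slope of $\cU_\alpha(F)$. Zwingmann and Holzmann \cite{ZH} use it to differentiate the inverse of the population estimating function in their study of the expectile process. Closest to the present note is a recent result of Yomakou, Taamouti and Tsyawo \cite[Proposition S.4.1]{YTT}, who obtain Hadamard differentiability in the $\bL_1$-topology uniformly over a range of levels. Their argument also begins by locating the perturbed expectile, and then works on the interval between the perturbed and the unperturbed one. (Only extracts of their supplement were available to us, so we confine the comparison to this feature; see Remark \ref{rem:compare}.)

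We dispense with that first stage altogether. With $c:=\min\{\alpha,1-\alpha\}$, the function $\cU_\alpha(G)$ decreases at rate at least $c$, so that
\begin{equation}\label{eq:key}
  c\,|\cR_\alpha(G)-y|\,\le\,|\cU_\alpha(G)(y)|\qquad\text{for all }G\in\F_1\text{ and }y\in\R.
\end{equation}
The choice $y=\cR_\alpha(F)$ would give only Lipschitz continuity of $\cR_\alpha$. We take for $y$ the value of $\cR_\alpha(G)$ that the claimed derivative predicts. The left-hand side of \eqref{eq:key} is then $c$ times the remainder to be estimated, and the right-hand side is explicit.

The ingredients are known. The formulas \eqref{eq:tail} and \eqref{eq:slope} below appear in \cite{HK,KZ,ZH}. Bounding an error by a residual is a standard device of numerical analysis, and \cite{ZH} use the slope bound behind \eqref{eq:key} to study the dependence on $\alpha$. Evaluating a monotone estimating function at a deterministic point near the true parameter goes back at least to Huber \cite{Huber}, and our test point is essentially a Newton step, as for one-step estimators \cite[Section 5.7]{V}. Our contribution is to combine these so that the theorem follows in a single step.

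Section \ref{sec:results} states the theorem and two complements. Section \ref{sec:proof} contains the entire proof of the theorem, including that of \eqref{eq:key}. The complements, on which this proof does not depend, are verified in Section \ref{sec:remaining}.

\section{Regularity of the functional $\cR_\alpha$}\label{sec:results}

We identify functions on $\R$ that agree Lebesgue almost everywhere, and denote by $\bL_1$ the space of integrable functions with norm $\|v\|_1:=\int|v(x)|\,dx$. For $F,G\in\F_1$ the difference $G-F$ lies in $\bL_1$, and $\|G-F\|_1$ is the Wasserstein-$1$ distance. Integrals $\int_a^b$ are oriented, that is, $\int_a^b=-\int_b^a$.

\subsection{Differentiability}

The following notion, due to Beutner and Z\"ahle \cite{BZ}, is the one in \cite[Definition 2.2]{KZ} with all of $\bL_1$ as the set of directions.

\begin{definition}\label{def:qhd}
A map $\cR:\F_1\to\R$ is called quasi-Hadamard differentiable at $F\in\F_1$ tangentially to $\bL_1\langle\bL_1\rangle$, with derivative $\dot\cR_F:\bL_1\to\R$, if $\dot\cR_F$ is continuous and
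\[
  \frac{\cR(F+\eps_nv_n)-\cR(F)}{\eps_n}\,\longrightarrow\,\dot\cR_F(v)
\]
whenever $0<\eps_n\to0$, $v_n\to v$ in $\bL_1$, and $F+\eps_nv_n\in\F_1$ for all $n$.
\end{definition}

\begin{theorem}[Kr\"atschmer and Z\"ahle]\label{thm:main}
Suppose that $F\in\F_1$ is continuous at the point $m:=\cR_\alpha(F)$, and put $d:=\alpha+(1-2\alpha)F(m)$. Then $\cR_\alpha$ is quasi-Hadamard differentiable at $F$ tangentially to $\bL_1\langle\bL_1\rangle$, and its derivative is the linear functional
\begin{equation}\label{eq:der}
  \dot\cR_{\alpha;F}(v):=-\frac1d\Big((1-\alpha)\int_{-\infty}^m v(x)\,dx+\alpha\int_m^\infty v(x)\,dx\Big),\qquad v\in\bL_1.
\end{equation}
\end{theorem}

Shifting the variable of integration by $m$ turns \eqref{eq:der} into the formula of \cite{KZ}. Since $d$ is a convex combination of $\alpha$ and $1-\alpha$, we have $d\ge c$. Hence $|\dot\cR_{\alpha;F}(v)|\le\|v\|_1/c$, and $\dot\cR_{\alpha;F}$ is continuous.

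\begin{remark}\label{rem:atom}
If $F$ has an atom at $m$, the convergence in Definition \ref{def:qhd} still holds, provided that $F(m)$ is replaced by $F(m-)$ in the definition of $d$ for those $v$ for which \eqref{eq:der} is negative. The derivative is then continuous, but it is not linear unless $\alpha=1/2$. This is the analytic counterpart of the non-normal limit found by Holzmann and Klar \cite[Theorem 7]{HK}. \hfill$\Diamond$
\end{remark}

\subsection{Size of the remainder}

Inequality \eqref{eq:key} also gives an estimate that is uniform over all directions.

\begin{proposition}\label{prop:frechet}
In the setting of Theorem \ref{thm:main}, let $G\in\F_1$ and suppose that $\delta:=\|G-F\|_1^{1/2}\le c$. Then
\[
  \big|\cR_\alpha(G)-\cR_\alpha(F)-\dot\cR_{\alpha;F}(G-F)\big|
  \,\le\,\frac{|1-2\alpha|}{c^2}\,\big(F(m+2\delta)-F(m-2\delta)+\delta\big)\,\|G-F\|_1.
\]
\end{proposition}

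Thus the remainder is $o(\|G-F\|_1)$, which is Fr\'echet differentiability for the Wasserstein-$1$ distance. It is $O(\|G-F\|_1^{3/2})$ if $F$ is Lipschitz continuous near $m$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{An auxiliary lemma}

\begin{lemma}\label{lem:aux}
For $G\in\F_1$ and $y,y'\in\R$,
\begin{align}
  \cU_\alpha(G)(y)&=\alpha\int_y^\infty(1-G(x))\,dx-(1-\alpha)\int_{-\infty}^yG(x)\,dx,\label{eq:tail}\\
  \cU_\alpha(G)(y)-\cU_\alpha(G)(y')&=\int_y^{y'}\big(\alpha+(1-2\alpha)G(x)\big)\,dx.\label{eq:slope}
\end{align}
The function $\cU_\alpha(G)$ has a unique zero $\cR_\alpha(G)$, and \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Write $(z-y)^+=\int_y^\infty\mathbf 1_{\{z>x\}}\,dx$ and $(y-z)^+=\int_{-\infty}^y\mathbf 1_{\{z\le x\}}\,dx$ in \eqref{eq:defU}. Tonelli's theorem gives \eqref{eq:tail}, with both integrals finite, and subtraction gives \eqref{eq:slope}. The integrand in \eqref{eq:slope} lies in $[c,1]$. So $\cU_\alpha(G)$ is continuous and decreases at rate at least $c$, and therefore has exactly one zero. Taking this zero for $y'$ in \eqref{eq:slope} yields \eqref{eq:key}.
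\end{proof}

\subsection{Main part of the proof}\label{sec:mainpart}

Let $\eps_n$, $v_n$ and $v$ be as in Definition \ref{def:qhd}, and set
\[
  F_n:=F+\eps_nv_n,\qquad t:=\dot\cR_{\alpha;F}(v),\qquad y_n:=m+\eps_nt.
\]
Applying first \eqref{eq:key} and then \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:main}
\begin{split}
  c\,\Big|\frac{\cR_\alpha(F_n)-m}{\eps_n}-t\Big|
  &\,\le\,\frac{|\cU_\alpha(F_n)(y_n)|}{\eps_n}\\
  &\,=\,\Big|\,\frac{\cU_\alpha(F)(y_n)}{\eps_n}-\Big((1-\alpha)\int_{-\infty}^{y_n}v_n(x)\,dx+\alpha\int_{y_n}^\infty v_n(x)\,dx\Big)\Big|.
\end{split}
\end{equation}
Both terms of the last difference tend to $-td$. The first does so because $\cU_\alpha(F)$ vanishes at $m$ and has derivative $-d$ there, by \eqref{eq:slope} and the continuity of $F$ at $m$. The second, by \eqref{eq:der}, differs from $-td$ by at most $\|v_n-v\|_1+|\int_m^{y_n}v(x)\,dx|$, which tends to zero. Hence $(\cR_\alpha(F_n)-m)/\eps_n\to t$. \qed

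\begin{remark}\label{rem:compare}
For comparison, here is the shortest form we know of an argument that works between the two zeros $m$ and $m_n:=\cR_\alpha(F_n)$. Subtracting their defining equations gives
\[
  \frac{m_n-m}{\eps_n}
  =-\frac{(1-\alpha)\int_{-\infty}^{m_n}v_n(x)\,dx+\alpha\int_{m_n}^\infty v_n(x)\,dx}{\alpha+(1-2\alpha)\int_0^1F(m+s(m_n-m))\,ds}\,.
\]
The unknown $m_n$ occurs on both sides. One therefore has to prove $m_n\to m$ first, and then return to the identity to find the limits of the numerator and of the averaged slope. This is already much shorter than the proof in \cite{KZ}. The further saving in \eqref{eq:main} is that $m_n$ does not occur on the right-hand side, so that the preliminary convergence proof and the division by an implicit slope both disappear. \hfill$\Diamond$
\end{remark}

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Remark \ref{rem:atom}}

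The modified $d$ is still at least $c$, so the modification does not change the sign of $t$. In Section \ref{sec:mainpart}, continuity of $F$ at $m$ served only to show that $\cU_\alpha(F)(y_n)/\eps_n\to-td$. For $t=0$ this is trivial. For $t>0$ the points $y_n$ approach $m$ from the right, and for $t<0$ from the left. By \eqref{eq:slope}, the corresponding one-sided derivatives of $\cU_\alpha(F)$ at $m$ are $-\alpha-(1-2\alpha)F(m)$ and $-\alpha-(1-2\alpha)F(m-)$, which is what is needed. The resulting map $v\mapsto t$ is a nonzero continuous linear functional followed by a continuous function that is linear on each half-line. The two slopes of this function differ if $F(m-)<F(m)$ and $\alpha\ne1/2$. \qed

\subsection{Proof of Proposition \ref{prop:frechet}}

We may assume $\delta>0$. Put $h:=\dot\cR_{\alpha;F}(G-F)$, so that $|h|\le\delta^2/c\le\delta$. By \eqref{eq:tail} we have $\cU_\alpha(G)(m)=\cU_\alpha(G)(m)-\cU_\alpha(F)(m)=hd$. Together with \eqref{eq:slope} this gives
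\begin{equation}\label{eq:residual}
  \cU_\alpha(G)(m+h)=(2\alpha-1)\int_m^{m+h}\big(G(x)-F(m)\big)\,dx.
\end{equation}
For $|x-m|\le\delta$, monotonicity of $F$ and $G$ and the identity $\|G-F\|_1=\delta^2$ imply
\[
  F(m-2\delta)-\delta\,\le\,\frac1\delta\int_{m-2\delta}^{m-\delta}G(u)\,du\,\le\,G(x)\,\le\,\frac1\delta\int_{m+\delta}^{m+2\delta}G(u)\,du\,\le\,F(m+2\delta)+\delta.
\]
So the integrand in \eqref{eq:residual} is bounded in absolute value by $F(m+2\delta)-F(m-2\delta)+\delta$. The claim now follows from \eqref{eq:key} with $y=m+h$ and from $|h|\le\|G-F\|_1/c$. \qed

\end{document}
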